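\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\PP{{\mathcal P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Entire functions of prescribed growth]{Entire functions with three singular values and prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, asymptotically and outside a set of finite logarithmic measure, which functions occur as the Nevanlinna characteristic of an entire function with three singular values. The exceptional set is empty for regular growth, and cannot be removed in general.
\end{abstract}

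\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function. Its \emph{singular values} are its critical values and its asymptotic values, that is, its limits along curves that tend to infinity. The point $\infty$ is always one of them. The functions with finitely many singular values form the Speiser class $\mathcal S$. We measure growth by the Nevanlinna characteristic
$$
T(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta .
$$

J.~Clunie~\cite{Cl} proved that every increasing convex function of $\log r$ that is not $O(\log r)$ is asymptotic to the characteristic of an entire function. The known results for $\mathcal S$ are much coarser. S.~Merenkov~\cite{Me} showed that three singular values allow $T(r,f)$ to exceed any given locally bounded function, and C.~Bishop~\cite{B2} gave another proof by quasiconformal folding. D.~Drasin~\cite{Dr} prescribed the order $\rho$ and the lower order $\mu$, where $1/2\le\mu\le\rho\le\infty$. Further constructions of such functions can be found in \cite{B3}, \cite{Cu}, \cite{FS}. Here we prescribe the characteristic itself.

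There is one evident restriction. Call $M(r)$, $r>0$, \emph{admissible} if
$$
M(r)=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta ,
$$
where $u\ge0$ is continuous and subharmonic in $\C$, is not identically zero, and has a zero on every circle $|z|=r$. If $g$ is a non-constant entire function with $\min_{|z|=r}|g|\le K$ for all $r$, then $u=\log^+|g/K|$ shows that $T(r,g)$ is admissible up to $O(1)$. This applies to every $g\in\mathcal S$, since such a function is bounded on a curve tending to infinity~\cite{EL}. Up to an exceptional set, there is no other restriction.

\begin{theorem}\label{T:1}
There is an absolute constant $c>0$ with the following property. For every admissible $M$ there exist an entire function $f$ with three singular values $0,1,\infty$ and a set $E$ of finite logarithmic measure such that
$$
T(r,f)=M(r)+O\big(M(r)^{1-c}\big),\qquad r\to\infty,\ r\notin E .
$$
Moreover, $(1-o(1))M(r)\le T(r,f)\le M(r+o(r))$ with no exceptional set. One can take $E=\emptyset$ if
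\begin{equation}\label{E:R}
\log M\Big(r+\frac r{\log M(r)}\Big)\sim\log M(r),\qquad r\to\infty .
\end{equation}
\end{theorem}

Thus, outside sets of finite logarithmic measure, transcendental entire functions with three singular values have exactly the same asymptotic growth rates as non-constant entire functions of bounded minimum modulus. The following criteria are explicit. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{corollary}\label{C:1}
Let $M$ be positive, increasing and convex in $\log r$ for large $r$.
\begin{enumerate}
\item[(a)] If $\sqrt r\,M(r)$ is convex, or if $rM'(r)/M(r)\to\infty$, then some entire $f$ with three singular values satisfies $T(r,f)\sim M(r)$ outside a set of finite logarithmic measure.
\item[(b)] Some transcendental entire $f$ with three singular values satisfies $T(r,f)\asymp M(r)$ outside such a set if and only if $M(r)/\sqrt r\le CM(R)/\sqrt R$ for some $C,r_0$ and all $R\ge r\ge r_0$.
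\end{enumerate}
Under \eqref{E:R}, no exceptional set is needed.
\end{corollary}

For instance, $\sqrt r\log\log r$, $e^r$ and $\exp\exp\exp r$ are all asymptotic to characteristics of such functions. Theorem~\ref{T:1} contains Merenkov's theorem, because a function as in~(a) with $\sqrt r\,M(r)$ convex can be arbitrarily large. One would like to omit $E$ in all cases, as in Clunie's theorem. This is impossible, even with more singular values and a constant factor of error.

\begin{theorem}\label{T:2}
There is a transcendental entire function $g$, bounded on the negative axis, such that no entire $f\in\mathcal S$ satisfies $T(r,f)\asymp T(r,g)$ as $r\to\infty$.
\end{theorem}

We do not determine the weakest regularity condition under which $E$ can be omitted.

To prove Theorem~\ref{T:1} we solve an obstacle problem, which realizes $M$ as the mean of a positive harmonic function in a plane domain. We replace the boundary of this domain by a tree, and then replace the branches of the tree, one at a time, by branches of the preimage of $[-1,1]$ under an entire function. The key step is Lemma~\ref{L:key}. Balancing the two sides of an edge by attaching small trees is an idea of Bishop \cite{B1}, \cite{B2}. The successive gluing is related to the zipper algorithm~\cite{MR} and to the inductive corrections in~\cite{BR}. Lemma~\ref{L:pair}(b) uses the bounded valence geometry of~\cite{ILRS} and a chain argument in the manner of~\cite{JS}.

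\section{Admissible functions}

We write $z=e^{t+i\theta}$ and regard functions of $z$ also as functions of $(t,\theta)$. A function $\phi(t)$ is called admissible if $\phi(\log r)$ is. It is then convex and non-decreasing, and $\phi'$ denotes its right derivative. The right half-plane is denoted by $\HH$.

We use the theorems of Koebe, Harnack and Beurling freely (see~\cite{GM}), together with two standard facts. First, let $v\ge0$ be continuous in $\C$ and harmonic where positive, with a connected unbounded zero set. Then
\begin{equation}\label{E:H}
|v(z)-v(z')|\le C\Big(\frac{|z-z'|}\rho\Big)^{1/2}\sup_{|\zeta-z|\le\rho}v(\zeta),\qquad |z-z'|\le\rho .
\end{equation}
Second, suppose that a simply connected domain has crosscuts tending to $\infty$, each separating a bounded part of the domain from $\infty$, and that every bounded subset is eventually cut off in this way. Then $\infty$ is a single prime end. Hence a positive harmonic function that tends to $0$ at all finite boundary points is the real part of a conformal map onto $\HH$.

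\medskip\noindent{\bf Theorem A}~\cite{Ba}. If $u$ is continuous and subharmonic in $\C\setminus\{0\}$, then
$$
u^*(t,\theta)=\sup_{|A|=2\theta}\frac1{2\pi}\int_Au(t,\varphi)\,d\varphi ,\qquad A\subset[-\pi,\pi],
$$
is continuous for $0\le\theta\le\pi$, concave in $\theta$, and subharmonic for $0<\theta<\pi$.
\medskip

Let $u$ define an admissible $\phi$. Since $u$ has a zero on each circle, $\partial_\theta u^*=0$ at $\theta=\pi$. So $u^*$ remains subharmonic if we extend it to $\theta>\pi$ either by $\phi(t)$ or by even reflection. Indeed, after adding $\epsilon|\theta-\pi|$, its difference with a harmonic function has no local maximum on the line $\theta=\pi$. The reflected function vanishes for $\theta=0,2\pi$, and estimating it by harmonic measure in a half-strip gives
\begin{equation}\label{E:half}
\phi(t)\le2e^{(t-s)/2}\phi(s),\qquad t\le s .
\end{equation}
In particular $\phi(t-4)\le\phi(t)/2$, and so $\phi'\ge\phi/8$. From now on $u^*$ is extended by $\phi(t)$.

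\begin{lemma}\label{L:model}
Let $\phi$ be a maximum of finitely many admissible functions, positive on $\R$. Then $\phi$ is the circular mean of a continuous subharmonic function $u\ge0$ with the following properties. The set $\{u>0\}$ is a domain $\Omega=\{|\theta|<\Theta(t)\}$, where $0<\Theta\le\pi$. In $\Omega$ we have $u=\re\tau$, where $\tau$ is a conformal map onto $\HH$ that preserves the positive axis, and
\begin{equation}\label{E:tau}
\phi(t)/4\le|\tau|\le C\phi(t+\rho)/\rho,\qquad 0<\rho\le1 .
\end{equation}
\end{lemma}

\emph{Proof.} Call a subharmonic function in the half-plane $\theta>0$ a competitor if it is at most $\phi(t)$ and has non-positive upper limits on $\theta=0$. Let $V$ be the regularized upper envelope of all competitors. It is a competitor, it is non-negative, and it is harmonic in the open set $\{V<\phi\}$ by Poisson modification. The functions $u^*$ that belong to the given admissible functions are competitors, so $V=\phi$ for $\theta\ge\pi$.

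The function $V$ is continuous. Indeed, let $\zeta$ be a point with $V<\phi$ that is close to a point of the contact set $\{V=\phi\}$. Let $\zeta_1$ be the nearest contact point, and $m$ the supremum of $\phi$ on the disc about $\zeta_1$ of radius $2|\zeta-\zeta_1|$. Area means of $m-V$ give $m-V(\zeta)\le4(m-\phi(\zeta_1))$, which is small.

For $\eta>0$ the function $V(t,\theta-\eta)$, extended by $0$, is a competitor. Hence $V$ is non-decreasing in $\theta$, and the contact set has the form $\{\theta\ge\Theta(t)\}$ with $0<\Theta\le\pi$. Odd reflection makes $V$ harmonic in $\Omega$.

The quotients $(V(t,\theta+\eta)-V(t,\theta))/\eta$ are non-negative, vanish on the contact set, and are subharmonic off it. So they are subharmonic for $\theta>0$. Their integrals in $\theta$ are at most $\phi(t)$, and therefore they are locally uniformly bounded. The contact set is a union of vertical rays, so Beurling's estimate shows that they tend to $0$ at each contact point, uniformly in $\eta$. Thus $u=\pi V_\theta$, extended by $0$ outside $\Omega$, is continuous and subharmonic. Its circular mean is $\phi$, and $u\le C\phi(t+\rho)/\rho$ by the mean value inequality. In particular $u\to0$ at the origin.

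The function $\tau=\pi(V_\theta+iV_t)$ is holomorphic in $\Omega$ and real on the positive axis. It is conformal onto $\HH$ by the second fact above, applied to the crosscuts $t={\rm const}$.

By definition $u^*\ge V$, and $u^*$ is a competitor. So $V=u^*$ is concave in $\theta$. Being subharmonic, it is then convex in $t$. It tends to $0$ as $t\to-\infty$, whence $0\le V_t\le\phi(t+\rho)/\rho$ for $\theta\ge0$. Finally,
$$
\phi(t)\le V(t,\theta)+\pi V_\theta\le V(t-4,\theta)+4V_t+\pi V_\theta\le\phi(t)/2+4V_t+\pi V_\theta ,
$$
which gives the lower bound in \eqref{E:tau}. \qed

\begin{lemma}\label{L:flat}
Let $\phi\ge0$ be convex, non-decreasing and not identically zero, and let \eqref{E:half} hold with some constant $K$ in place of $2$. If $\sqrt r\,\phi(\log r)$ is convex, then $\phi$ is admissible. In general there is an admissible $\phi^\flat$ with $\phi/C\le\phi^\flat\le\phi$, and $\phi^\flat\sim\phi$ if $\phi'/\phi\to\infty$.
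\end{lemma}

\emph{Proof.} Convexity of $\sqrt r\,\phi(\log r)$ means that $\phi''\ge\phi/4$. In this case $\frac\pi2\phi(t)\cos(\theta/2)$, $|\theta|\le\pi$, is subharmonic and has mean $\phi$.

In general, let $\sqrt r\,\phi^\flat(\log r)$ be the greatest convex minorant of $\sqrt r\,\phi(\log r)$. Then $\phi^\flat$ dominates every minorant of $\phi$ of the form $a\sinh((t-s)/2)$. Fix $t_1$ with $\phi(t_1)>0$, and let $\phi'(t_1)(t-s)$ be the supporting line there. The hypothesis gives $t_1-s\le A$, where $A=A(K)$. Using the supporting line on $[s,s+A]$ and the hypothesis beyond $s+A$, we get
$$
\phi(t)\ge2\kappa\,\phi'(t_1)\sinh((t-s)/2),\qquad t\in\R,
$$
with $\kappa=\kappa(K)>0$. Hence $\phi^\flat(t_1)\ge\kappa\phi(t_1)$.

Now let $\phi'/\phi\to\infty$, so that $t_1-s\to0$, and fix $\eta>0$. The same inequality holds on $[s,s+\eta]$ with $\kappa=\eta/(2\sinh(\eta/2))$. For large $t_1$ it persists beyond $s+\eta$, by comparison of logarithmic derivatives. Since $\kappa\to1$ as $\eta\to0$, we obtain $\phi^\flat\sim\phi$. \qed

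\medskip
By iteration, condition \eqref{E:R} is equivalent to
\begin{equation}\label{E:R2}
\log\phi\big(t\pm K/\log\phi(t)\big)\sim\log\phi(t)\quad\text{for every fixed }K .
\end{equation}

\begin{lemma}\label{L:reg}
For every admissible $\phi_0$ there is a function $\phi$ as in Lemma~\ref{L:model} that satisfies \eqref{E:R2}, such that $\phi_0(t)\le\phi(t)\le\phi_0(t+o(1))$, and $\phi=\phi_0$ for all large $t$ outside a set of finite measure. This set is empty if $\phi_0$ satisfies \eqref{E:R2}.
\end{lemma}

\emph{Proof.} By \eqref{E:half}, there is $\epsilon>0$ with $\epsilon e^{t/2}\le\phi_0$ for large $t$. If $\phi_0$ satisfies \eqref{E:R2}, take $\phi=\max(\phi_0,\epsilon e^{t/2})$.

Otherwise, for large $t$ put
$$
y=(\log\phi_0)^{-1/2}<1,\qquad \hat y(t)=\min_{s\ge t}\,(y(s)+s-t).
$$
The function $\hat y$ is positive, non-increasing and $1$-Lipschitz. It has slope $-1$ on each component of the open set $A=\{\hat y<y\}$, so $A$ has finite measure. Let $\hat\phi=\exp(\hat y^{-2})$ to the right of some point outside $A$, and $\hat\phi=\phi_0$ to the left of it. Then $\phi_0(t)\le\hat\phi(t)\le\phi_0(t+y(t))$ for large $t$. The Lipschitz property of $\hat y$ gives \eqref{E:R2} for $\hat\phi$.

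On each component of $A$ where $\hat\phi\ne\phi_0$, the function $\hat\phi$ has the form $\exp((b-t)^{-2})$. It is convex there, with logarithmic derivative at least $2$. At all other points a supporting line of $\phi_0$ supports $\hat\phi$. So $\hat\phi$ is convex and satisfies \eqref{E:half}. Take $\phi=\max(\phi_0,\hat\phi^\flat,\epsilon e^{t/2})$. Then $\hat\phi/C\le\phi\le\hat\phi$ for large $t$, and all the assertions follow. \qed

\section{An irregular example}

In this section we prove Theorem~\ref{T:2}. It rests on a bound for how abruptly the characteristic can increase.

\begin{lemma}\label{L:obs}
Let $f\in\mathcal S$ be a transcendental entire function, and write $T(t)$ for $T(e^t,f)$. There is $C$ such that, for all large $t$ and $0<x<1/2$,
$$
T(t+x)\ge100\,T(t)\quad\Longrightarrow\quad\frac1x\log\frac1x\le C\,T(t+2).
$$
\end{lemma}

\emph{Proof.} Let $S$ be the set of finite singular values, let $R>1$ exceed their moduli, and put $v=\log^+|f/R|$. Denote the means of $v$ over the circles $t$ and $t+x$ by $A$ and $A'$. Then $A'\ge50A$. Let $P$ be the Poisson integral of $v$ for the exterior of the circle $t$. It has mean $A$ over each circle. By the maximum principle, $v\le P+Bx$ on the circle $t+x$, where $B=\max_\theta v(t+1,\theta)\le CT(t+2)$.

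Let $Y$ be the set of those $\theta$ for which
$$
v(t+x,\theta)>A'/4+2P(t+x,\theta)+4v(t,\theta).
$$
Its complement contributes at most $A'/4+6A\le A'/2$ to the mean $A'$. On $Y$ we have $v(t+x,\theta)\le2Bx$. Hence $|Y|/2\pi\ge A'/(4Bx)$.

Let $z=e^{t+x+i\theta}$ with $\theta\in Y$. Then $|f(z)|>2R$, and by Harnack's inequality $v$ has a zero within distance $2x|z|$ of $z$. Koebe's theorem, applied to the branch of $f^{-1}$ in the disc of radius $R$ about $f(z)$, gives $|zf'(z)|\ge1/(8x)$.

At any point $z$ of the same circle with $f(z)\notin S$, there is a branch of $f^{-1}$ in the disc of radius $\varrho=\min(1,\dist(f(z),S))$ about $f(z)$. Its image omits one of two fixed points at which $f$ takes the same value. So $|zf'(z)|\ge\varrho/8$. By the First Main Theorem the mean of $\log(1/\varrho)$ is $O(A')$.

On the other hand, every zero of $f'$ is an $a$-point of $f$ of higher multiplicity, with $a\in S$. By Jensen's formula and the First Main Theorem, the mean of $\log|zf'|$ is at most $CA'+O(t)$, which is $O(A')$. Therefore $\frac{A'}{4Bx}\log\frac1x\le CA'$. \qed

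\medskip
\emph{Proof of Theorem~\ref{T:2}.} The function
$$
k_n(z)=\cosh\big(n(\sqrt z-1/\sqrt z)\big)=\sum_{m\in\Z}c_mz^m
$$
is holomorphic in $\C\setminus\{0\}$ and bounded by $1$ on the negative axis. On the unit circle it equals $\cos(2n\sin(\theta/2))$. Parseval's formula for its derivative gives $\sum|c_m|\le3n$. Put $g_n=n^{-2}\sum_{m\ge0}c_mz^m$. Then $|g_n|\le3/n$ for $|z|\le1$, and $|g_n-k_n/n^2|\le3/n$ for $|z|\ge1$.

Let $g(z)=\sum_jg_{n_j}(e^{-4j}z)$, where $n_j\ge2^j$. This entire function is bounded on the negative axis. If the $n_j$ increase fast enough, then with $n=n_j$, uniformly for $0\le\xi\le3$,
$$
T(e^{4j+\xi},g)=\frac1{2\pi}\int_{-\pi}^\pi\Big(2n\sinh\frac\xi2\cos\frac\theta2-2\log n\Big)^+d\theta+o(\log n).
$$
Put $\xi_0=2n^{-1}\log n$ and fix $\epsilon>0$. The right side is $o(\log n)$ at $\xi_0$, it is at least $c(\epsilon)\log n$ at $(1+\epsilon)\xi_0$, and it is $O(n)$ at $3$.

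Suppose that $f\in\mathcal S$ and $T(r,f)\asymp T(r,g)$. Lemma~\ref{L:obs} applies for large $j$ with $t=4j+\xi_0$ and $x=\epsilon\xi_0$. It gives $(1+o(1))\,n/(2\epsilon)\le Cn$, with $C$ independent of $\epsilon$. This is false for small $\epsilon$. \qed

\section{A model tree}

From now on $\phi,u,\Omega,\tau$ are as in Lemma~\ref{L:model}, and $\phi$ satisfies \eqref{E:R2}. We write $\phi(z)$ for $\phi(\log|z|)$. Theorem~\ref{T:1} follows from the next result, which is proved in Section~\ref{S:proof}.

\begin{theorem}\label{T:3}
There is an entire function $f$ with no singular values other than $\pm1,\infty$ such that $\big|\log^+|f(z)|-u(z)\big|\le\phi(z)^{1-c}$ for all large $z$. Here $c>0$ is absolute.
\end{theorem}

\emph{Proof of Theorem~\ref{T:1} and Corollary~\ref{C:1}.} Apply Lemma~\ref{L:reg} to $\phi_0(t)=M(e^t)$, then Lemma~\ref{L:model} and Theorem~\ref{T:3}. This gives $T(e^t,f)=\phi+O(\phi^{1-c})$. Since $\phi_0'\ge\phi_0/8$, a factor $1+o(1)$ in front of $\phi_0$ can be absorbed in its argument. If $f$ has only one finite singular value, then $f=a+a'e^{bz}$, and we replace it by $\cos(bz/2)$. This changes $T(r,f)$ by $O(1)$. The function $(f+1)/2$ satisfies Theorem~\ref{T:1}.

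The existence statements in the corollary follow from Lemma~\ref{L:flat}, once $M$ is modified so as to vanish for small $r$. If $\sqrt r\,M$ is convex, we subtract a constant from $\sqrt r\,M$ and continue it to the left by $0$. In the other cases we continue $M(e^t)$ to the left by the positive part of a supporting line. The necessity in~(b) follows from \eqref{E:half} and monotonicity, because every distant unit interval of $t$ contains non-exceptional points. \qed

\medskip
We fix a small absolute constant $\delta>0$. When a large parameter $N$ is understood, $A\lessapprox B$ means that $A\le N^{C\delta}B$ for all sufficiently large $N$, where $C$ is absolute and does not depend on $\delta$. The constant $\delta$ is chosen so small that all the exponents $C\delta$ below are less than $10^{-3}$.

Distances, squares and neighborhoods in the $z$-plane refer to the coordinates $(t,\theta)$, unless they are written with absolute values. A \emph{dyadic number} is one of the form $\pi2^{-n}$. We fix a large $t_0$, and for dyadic $\epsilon$ we denote by $\Lambda(\epsilon)$ the square lattice with vertices $(t_0,0)+\epsilon\Z^2$.

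\begin{lemma}\label{L:tree}
There is a tree $\Gamma$ consisting of $(-\infty,0]$, disjoint finite trees $b_1,b_2,\dots$, called branches, and their mirror images $\bar b_j$. The branch $b_j$ lies in $\{t\ge t_0,\ 0<\theta<\pi\}$ except for its root $a_j<0$, and $a_j$ decreases to $-\infty$. With $N_j=\phi(a_j)$, the following hold.
\begin{enumerate}
\item[(a)] There is a conformal map $\tilde\tau\colon\C\setminus\Gamma\to\HH$ that preserves the positive axis and fixes $\infty$. Its real part $\tilde u$, extended by $0$, satisfies $|\tilde u-u|\le\phi^{1-\delta+o(1)}$.
\item[(b)] $\phi=N_j^{1+o(1)}$ on $b_j$.
\item[(c)] For each large $N$, the parts of the branches in $\{\phi\le N\}$ run along a lattice $\Lambda(\epsilon)$ with $\epsilon\ge N^{-3\delta}/8$, and their vertices are lattice points.
\item[(d)] Let $d_j$ be the largest dyadic number not exceeding $N_j^{-4\delta}$. At the center of each square of $\Lambda(d_j)$ that has a side on $b_j$, we have $\tilde u\gtrapprox N_j$.
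\end{enumerate}
\end{lemma}

\emph{Proof.} By \eqref{E:tau} and \eqref{E:R2}, $|\tau|=\phi^{1+o(1)}$ in $\Omega$. The function $h=\re\tau^{1-\delta}$ is positive and harmonic in $\Omega$, and $h=\phi^{1-\delta+o(1)}$. Put $\Omega_0=\{z\in\Omega\colon u>h\}$. The ratio $u/h$ increases as we approach the positive axis along an arc $|\tau|={\rm const}$, and on the axis $u>h$ exactly when $\tau>1$. So such arcs join all points of $\Omega_0$ to the axis within $\Omega_0$, and $\Omega_0$ is connected. By \eqref{E:H}, each point of $\Omega_0$ is at distance at least $\phi^{-2\delta+o(1)}$ from $\partial\Omega$.

\emph{Cells.} We work in $0\le\theta\le\pi$ and reflect everything in the real axis. Let $w_k$ and $\epsilon_k$ be the largest dyadic numbers not exceeding $1/(\delta\log\phi(t_k))$ and $\phi(t_k)^{-3\delta}$, and put $t_{k+1}=t_k+w_k$. The $k$-th \emph{layer} $[t_k,t_{k+1}]\times[0,\pi]$ is a column of squares of side $w_k$. On it and on the adjacent layers, $\phi=\phi(t_k)^{1+o(1)}$. Repeated quartering of these squares gives the \emph{dyadic squares} of the layer. The closed dyadic squares of side $\epsilon_k$ are its \emph{cells}. A cell that meets $\Omega_0$ is much smaller than its distance to $\partial\Omega$. So it lies in $\Omega$, and $u,h$ are constant on it up to factors $1+o(1)$.

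Call a cell \emph{outer} if it misses $\Omega_0$ and is joined to the line $\theta=\pi$ by a chain of cells that miss $\Omega_0$, consecutive ones sharing a segment. The other cells are \emph{inner}. A cell that meets $\C\setminus\Omega$ is outer, because all cells above it also meet $\C\setminus\Omega$. The bottom cells meet $\Omega_0$, and so does every inner cell that shares a segment with an outer one.

Let $U$ be the complement of $(-\infty,0]$, the outer cells and their mirror images. It contains $\Omega_0$ and the slit disc $t<t_0$. Moving down from an inner cell, we reach a cell that meets $\Omega_0$ through inner cells only. Hence $U$ is connected. Its complement is connected and unbounded, so $U$ is simply connected.

\emph{Gates.} The \emph{tiles} of a layer are its inner cells and its maximal dyadic squares composed of outer cells. To each outer tile $Q$ we assign a \emph{successor}, which is an adjacent tile of the same layer and is no larger than $Q$.

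If $Q$ has side $w_k$, take a tile along its lower side. Otherwise one of the three dyadic siblings of $Q$ contains an inner cell. If such a sibling shares a side with $Q$, take a tile in it along that side. If not, take either of the two adjacent siblings. These are outer tiles, to which the previous rule applies. Below the side length $w_k$, the size therefore drops at least every second step. Thus the chain of successors of $Q$ ends at an inner cell after at most
\begin{equation}\label{E:steps}
\pi/w_k+2\log_2(w_k/\epsilon_k)+2\le C\delta\log\phi(t_k)
\end{equation}
steps. The \emph{gate} of $Q$ is the open middle half of that side of its successor which lies on $\partial Q$.

Let $D$ be the union of $U$, the interiors of the outer tiles, their gates, and the mirror images of these. It arises from $U$ by successively attaching squares along single arcs, so it is a simply connected domain. Hence $\Gamma=\C\setminus D$ is a graph with no cycles and no bounded components, and (c) holds.

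In each layer, start at the line $\theta=\pi$ and follow successors to an inner cell. This cell meets $\Omega_0$, and we continue along $|\tau|={\rm const}$ to the positive axis. On the resulting path $\phi=\phi(t_k)^{1+o(1)}$. A simple subpath and its mirror image form a Jordan curve around $0$ that meets $\Gamma$ only at one point of the negative axis, in the $k$-th layer. These curves show that $\Gamma$ has the stated form and that (b) holds. They also serve as the crosscuts in the second fact of Section~2.

\emph{Proof of (a).} Extend $(u-h)^+$ by $0$ outside $\Omega_0$. It is subharmonic in $\C$ and vanishes on $\Gamma$. For $s=t_K$, let $v_s$ solve the Dirichlet problem in $D\cap\{t<s\}$ with boundary values $(u-h)^+$. Then $v_s\ge(u-h)^+$, and $v_s$ increases with $s$.

Let $A$ be the maximum of $v_s$ for $t\le t_0$. Let $U_s$ be the union of the inner cells in $t\le s$ and their mirror images, and let $B\ge0$ be the least number with
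$$
v_s\le u+Bh+A\quad\text{on }U_s .
$$
Suppose that $B>0$. By the maximum principle, equality holds at a point $z\in\partial U_s$. This point is not on $\Gamma$, on $t=t_0$, or on $t=s$. So it lies on a gate of an outer tile whose successor is an inner cell $q$.

Since $u(z)\le h(z)$, we have $v_s\le(1+o(1))(1+B)h(z)+A$ on $q$. By the maximum principle, the same bound holds on all outer tiles whose chain passes through this gate. In particular it holds on the rectangle formed by $q$ and the congruent square across the gate. The function $v_s$ vanishes on the two outer quarters of the common side of these squares. Therefore
$$
Bh(z)+A\le v_s(z)\le\kappa\big((1+o(1))(1+B)h(z)+A\big)
$$
with an absolute $\kappa<1$. Since $t_0$ is large, $B\le C$.

It follows that $v_s\le u+Ch+A$ on the inner cells and $v_s\le\phi^{1-\delta+o(1)}+A$ on the outer ones. In particular $v_s\le A+C'$ for $t\le t_0+10$, with $C'$ independent of $s$. As $v_s$ vanishes on the negative axis, harmonic measure gives $A\le(A+C')/2$. So $A$ is bounded.

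The limit $\tilde u=\lim v_s$ is thus locally bounded, positive and harmonic in $D$, and it tends to $0$ on $\Gamma$. Hence it is the real part of a conformal map as in~(a). The estimate in~(a) follows from the upper bounds just obtained and from $\tilde u\ge(u-h)^+$.

\emph{Proof of (d).} Let $q$ be a cell that meets $\Omega_0$ at a point $z_0$, and put $N=\phi(z_0)$. By Koebe's theorem, $|\nabla u|\ge u/2\pi$ in $\Omega$. Also $|\nabla h|=o(|\nabla u|)$. So $|\nabla(u-h)|\gtrapprox N$ within one cell size of $z_0$.

Let $\epsilon\gtrapprox1$ be the mesh in~(c) for the region $\phi\le N^2$. Follow the gradient of $u-h$ from $z_0$ for a length $\epsilon/4$. We stay in $\Omega_0\subset D$ and reach a point $z_1$ with $\tilde u(z_1)\gtrapprox N$. By \eqref{E:H}, the distance from $z_1$ to $\Gamma$ is $\gtrapprox1$. The path meets at most four squares of $\Lambda(\epsilon)$. So $z_1$ is joined to the center of $q$ by a Harnack chain of at most $C\delta\log N$ discs in $D$. Thus $\tilde u\gtrapprox N$ at the center of $q$.

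When we pass from the center of a successor $Q'$ through the gate to the center of $Q$, Harnack's inequality loses at most a factor $C(\diam Q/\diam Q')^C$. By \eqref{E:steps}, the product of these factors along a chain is $\lessapprox1$. So $\tilde u\gtrapprox\phi$ at the centers of all outer tiles as well. Each square in~(d) lies in an outer tile or in a cell that meets $\Omega_0$. Harnack's inequality inside that tile completes the proof. \qed

\medskip
By \eqref{E:half}, we have $t\le2\log N+C$ in the region $\phi\le N$. Hence (b) and (c) have the following consequences for large $j$ and $N$. The length of $b_j$ is at most $N_j^{4\delta}$. The $10d_j$-neighborhoods of the sets $b_j\cup\bar b_j$ are pairwise disjoint. Finally,
\begin{equation}\label{E:count}
\#\{j\colon N_j\le N\}\le N^{4\delta}.
\end{equation}

\section{Entire functions from pairings}

Divide the boundary of $\HH$ into the \emph{unit intervals} $[n\pi i,(n+1)\pi i]$. A \emph{pairing} $\PP$ consists of finitely many disjoint blocks of consecutive unit intervals with $n\ge1$, and a non-crossing perfect matching of the intervals in each block. Glue matched intervals by the orientation-reversing isometry, and glue their mirror images likewise. Glue each remaining unit interval to its mirror image by $s\mapsto\bar s$.

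This produces a simply connected Riemann surface on which $s^2$ is a coordinate near infinity. Let $\Psi\colon\overline\HH\to\C$ be the quotient map followed by the uniformization, normalized by $\Psi(0)=0$ and $\Psi(s)\sim s^2$. It commutes with complex conjugation. The set $\Psi(i\R)$ is a tree. It consists of $(-\infty,0]$, one finite tree for each block, and their mirror images.

Matched intervals have indices of opposite parity, so $\cosh s$ respects the gluing. Hence $p=\cosh\Psi^{-1}$ is entire, has no singular values other than $\pm1,\infty$, and satisfies $p(0)=1$. The function $G=\re\Psi^{-1}$, extended by $0$ to the tree, differs from $\log^+|p|$ by at most an absolute constant.

\begin{lemma}\label{L:pair}
{\rm(a)} The function $G^2$ is $1$-Lipschitz in $\C$. The same holds for any conformal map $\Psi$ of $\HH$ onto the complement of a tree which, near infinity, is a holomorphic function of $s^2$ asymptotic to $s^2$.

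{\rm(b)} Suppose that all blocks lie in $[0,iy]$, and that the valence of the tree is at most $8$. If $S_1,\dots,S_m\subset[0,iy]$ are non-overlapping intervals of length at least $10\pi$, then $\sum_l(\diam\Psi(S_l))^2\le Cy^4\log y$.
\end{lemma}

\emph{Proof.} (a) By Koebe's distortion theorem, $|\Psi'(s)|/\re s$ does not increase as $s$ moves horizontally to the right. Its limit is $2$. Hence $|\nabla G^2|=2\re s/|\Psi'(s)|\le1$.

(b) For a Whitney square $Q$ of $\HH$, Koebe's theorem gives
$$
(\diam\Psi(Q))^2\le C\area\Psi(Q).
$$
This is also true when $Q$ is the square in $\HH$ that has a unit interval as a side. Indeed, the bound on the valence leaves finitely many possibilities for a neighborhood of such a square in the glued surface, and the uniformization is univalent there.

Let $B_l$ be the square in $\HH$ one of whose sides is the union of the unit intervals that meet $S_l$. Each point of $S_l$ is joined to the center of $B_l$ by a chain of $O(\log y)$ squares of the two kinds above, lying in $B_l$ with bounded overlap. By the Cauchy--Schwarz inequality, $(\diam\Psi(S_l))^2\le C\log y\cdot\area\Psi(B_l)$.

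The squares $B_l$ have bounded overlap and lie in $|s|\le2y$. The function $\Psi(\sqrt\xi)$ is univalent for $|\xi|>4y^2$ and asymptotic to $\xi$. So the image of $\{|s|\le2y\}$ has diameter at most $16y^2$, and (b) follows. \qed

\section{Replacing a branch}

Let $\omega_j$ map the upper half-plane with the branches $b_k$, $k>j$, removed conformally onto the upper half-plane. We normalize it by $\omega_j(0)=0$ and $\omega_j\sim\tilde\tau^2$ at infinity. By reflection, $\omega_j$ is univalent in $\C\setminus\bigcup_{k>j}(b_k\cup\bar b_k)$.

Let $iy_j$ be the boundary value of $\tilde\tau$ at $a_j$ with the largest imaginary part. Then $2y_j$ is the mass of $\Delta\tilde u$ on $[a_j,0]$ and the branches $b_k,\bar b_k$ with $k\le j$. Jensen's formula, Lemma~\ref{L:tree}(a),(b) and \eqref{E:R2} give $y_j\le N_j^{1+o(1)}$.

The map $\sqrt{\omega_j}\circ\tilde\tau^{-1}$ sends $\HH$ into itself. It extends by reflection to a univalent function $s+O(1/s)$ outside $[-iy_j,iy_j]$. By Julia's lemma and the standard bounds for such functions,
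\begin{equation}\label{E:om}
\re\sqrt{\omega_j}\ge\tilde u,\qquad|\sqrt{\omega_j}-\tilde\tau|\le3y_j .
\end{equation}
The origin is a boundary point of the domain that $\sqrt{\omega_j}$ maps onto $\HH$. So Koebe's theorem and the first inequality give
\begin{equation}\label{E:der}
|z\omega_j'(z)|\ge\tilde u(z)^2,\qquad z\notin\Gamma .
\end{equation}
Together with Lemma~\ref{L:tree}(d) and the distortion theorem, this yields, for large $k\le j$,
\begin{equation}\label{E:der2}
|z\omega_j'(z)|\gtrapprox N_k^2\quad\text{on the $3d_k$-neighborhood of }b_k\cup\bar b_k .
\end{equation}

Fix a large $j_0$ and put $\phi_*=\max(\phi,N_{j_0})$. We construct pairings $\PP_j$, $j\ge j_0$, starting with the empty one. Let $\Psi_j,p_j,G_j$ belong to $\PP_j$. Put $u_j=G_j\circ\omega_j$, extended by $0$ to the removed branches. In particular $u_{j_0}=\re\sqrt{\omega_{j_0}}$. We maintain two conditions.
\begin{enumerate}
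\item[(A$_j$)] The tree of $\PP_j$ has valence at most $8$, and the blocks are indexed by $j_0<k\le j$. The $k$-th block gives a finite tree $\omega_j(\beta_k)$, where $\beta_k$ lies within distance $\sum_{i=k}^jN_i^{-0.06}$ of $b_k\cup\bar b_k$.
\item[(B$_j$)] $|u_j-u_{j_0}|\le\phi_*^{0.98}$ in $\C$.
\end{enumerate}
By \eqref{E:count}, the sum in (A$_j$) is less than $d_k$. By \eqref{E:om}, condition (B$_j$) implies
\begin{equation}\label{E:uj}
\tilde u-\phi_*^{0.98}\le u_j\le\phi_*^{1+\delta}.
\end{equation}

\begin{lemma}\label{L:key}
Let $j_0$ be large, suppose that {\rm(A$_j$)} and {\rm(B$_j$)} hold, and put $N=N_{j+1}$. Then there is a pairing $\PP_{j+1}$ that satisfies {\rm(A$_{j+1}$)} and
\begin{align}
|u_{j+1}-u_j|&\le N^{0.96}&&\text{in }\C,\label{E:add}\\
|u_{j+1}-u_j|&\le N^{-0.025}\phi_*&&\text{where }\phi_*\le N^{0.99}.\label{E:past}
\end{align}
\end{lemma}

\emph{Proof.} Write $b=b_{j+1}$, $d=d_{j+1}$, $\omega=\omega_{j+1}$ and $J=\omega(b\cup\bar b)$. Define $\Psi_{\rm old}=\omega\circ\omega_j^{-1}\circ\Psi_j$ in the upper half of $\HH$, and extend it by symmetry. It maps $\HH$ onto the complement of the tree formed by $(-\infty,0]$, $J$, and the sets $\omega(\beta_k)$ with their mirror images. It satisfies the hypothesis of Lemma~\ref{L:pair}(a). If $G_{\rm old}=\re\Psi_{\rm old}^{-1}$, then $u_j=G_{\rm old}\circ\omega$.

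The contour around $b$ corresponds to an interval $I$ of the imaginary axis. By (A$_j$), the trees $\beta_k$ are attached between $0$ and $a_{j+1}$, so all blocks of $\PP_j$ lie below $I$. Outside $I\cup\bar I$, the map $\Psi_{\rm old}$ makes the same identifications as $\Psi_j$.

\emph{The new block.} Let $\ell$ be the largest dyadic number not exceeding $N^{-1/3}$, and divide $b$ into edges of length $\ell$. The two sides of these edges divide $I$ into intervals $S_l=[ix_{l-1},ix_l]$, $1\le l\le m$. Here $m$ is even and $m\lessapprox1/\ell$. The length of $S_l$ is the flux of $u_j$ through the corresponding side.

That side lies on the boundary of a square of $\Lambda(d)$ as in Lemma~\ref{L:tree}(d). By (A$_j$), the function $u_j$ is positive and harmonic in this square. By \eqref{E:uj}, it is $\gtrapprox N$ at the center. Comparison with the Green function of the square gives $|S_l|\gtrapprox N(\ell/d)^2$, so $|S_l|\ge10\pi$. Also $x_m\lessapprox N$, by Jensen's formula and \eqref{E:uj}, exactly as for $y_j$.

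Choose integers $n_l\equiv l\pmod2$ with $x_l\le\pi n_l<x_l+2\pi$ for $l<m$, and $x_m-2\pi<\pi n_m\le x_m$. The new block is $[\pi n_0i,\pi n_mi]\subset I$. Each interval $[\pi n_{l-1}i,\pi n_li]$ consists of an odd number of unit intervals, and the first of them lies in $S_l$. Match these first intervals whenever they come from the two sides of one edge. Match the remaining unit intervals of $[\pi n_{l-1}i,\pi n_li]$ among themselves in nested order, the outermost two together and so on.

This matching is non-crossing. The resulting tree is a copy of the subdivided $b$ with one path attached in each corner. So the valence remains at most $8$. Adding this block to $\PP_j$ defines $\PP_{j+1}$. We write $\Psi=\Psi_{j+1}$.

\emph{The change of coordinate.} The map $\Phi=\Psi\circ\Psi_{\rm old}^{-1}$ extends continuously across the old tree except along $J$. So it is holomorphic in $\C\setminus J$. It satisfies $\Phi(0)=0$, $\Phi(w)=w+a+O(1/w)$ at infinity, and $G_{j+1}\circ\Phi=G_{\rm old}$.

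Let $e$ be an edge with sides $S_l$ and $S_{l'}$. The sets $\Psi(S_l)$ and $\Psi(S_{l'})$ intersect, because they contain a glued pair of unit intervals. Therefore the jump of $\Phi$ across $\omega(e)$ is at most $\diam\Psi(S_l)+\diam\Psi(S_{l'})$.

By \eqref{E:om}, $|\omega|\lessapprox N^2$ on $b$. The map $\omega$ is univalent and non-zero on the $10d$-neighborhood of $b$, so Koebe's theorem gives $|z\omega'|\lessapprox|\omega|$ on $b$. Thus the length of $\omega(e)$ is $\lessapprox\ell N^2$. In view of \eqref{E:der2}, we also get $\dist(0,J)\gtrapprox N^2$. By Lemma~\ref{L:pair}(b), the integral of the modulus of the jump over $J$ is
$$
\lessapprox\ell N^2\sum_l\diam\Psi(S_l)\lessapprox\ell N^2\sqrt m\,N^2\lessapprox N^{4-1/6}.
$$
Cauchy's formula gives $|\Phi(w)-w-a|\lessapprox N^{4-1/6}/\dist(w,J)$. Taking $w=0$ bounds $a$. With $\rho=N^{2-1/12}$ we obtain
\begin{equation}\label{E:Phi}
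|\Phi(w)-w|\lessapprox\rho\qquad\text{whenever }\dist(w,J)\ge\rho .
\end{equation}

For such $w$, Lemma~\ref{L:pair}(a) gives $|G_{j+1}^2(w)-G_{\rm old}^2(w)|\lessapprox\rho$. In the $\rho$-neighborhood of $J$ we have $G_{\rm old}^2\le\rho$, and hence $G_{j+1}^2\lessapprox\rho$ by the maximum principle. So $|G_{j+1}-G_{\rm old}|\lessapprox\sqrt\rho=N^{1-1/24}$ everywhere. This proves \eqref{E:add}.

The set $\Psi(I)$ is disjoint from $\Phi(\C\setminus J)$. By \eqref{E:Phi} and Rouch\'e's theorem, it therefore lies within distance $\lessapprox\rho$ of $J$. By \eqref{E:der2} and Koebe's theorem, the new finite tree is $\omega(\beta_{j+1})$, where $\beta_{j+1}$ lies within distance $N^{-0.06}$ of $b\cup\bar b$.

\emph{The earlier branches.} Put $F=\omega^{-1}\circ\Phi\circ\omega$. Suppose that $|z\omega'(z)|\gtrapprox N^{1.98}$, and that a disc about $z$ of radius $\gtrapprox|z|$ misses all $b_k,\bar b_k$ with $k>j$. The image of this disc under $\omega$ contains a disc about $\omega(z)$ of radius $\gtrapprox N^{1.98}$ that misses $J$. So \eqref{E:Phi} applies, $F(z)$ is defined, and
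\begin{equation}\label{E:F}
|F(z)-z|\lessapprox N^{0.02-1/12}|z| .
\end{equation}

Define $r_*$ by $\phi(r_*)=N^{0.99}$, where $r_*$ is a point of the positive axis. By \eqref{E:R2} and Lemma~\ref{L:tree}(b), the disc $|z|<r_*(1+1/\log N)$ misses all $b_k,\bar b_k$ with $k>j$. At $r_*$ we have $\tilde u\gtrapprox N^{0.99}$, by \eqref{E:tau} and Lemma~\ref{L:tree}(a). By \eqref{E:der} and the distortion theorem, $r_*|\omega'|\gtrapprox N^{1.98}$ in the disc $|z|\le r_*(1+1/(2\log N))$. The preceding argument shows that $F$ is holomorphic in this disc and that $|F(z)-z|\lessapprox N^{0.02-1/12}r_*$. Since $F(0)=0$, Schwarz's lemma gives \eqref{E:F} throughout the disc.

If $\beta_k$ is not contained in this disc, then $N_k\gtrapprox N^{0.99}$, and \eqref{E:der2} gives \eqref{E:F} on $\beta_k$. Thus $F$ moves every point of every $\beta_k$, $k\le j$, by at most $N^{-0.06}$. In passing to $\PP_{j+1}$, the set $\beta_k$ is replaced by $F(\beta_k)$. This proves (A$_{j+1}$).

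Finally let $\phi_*(\zeta)\le N^{0.99}$, so that $|\zeta|\le r_*$. By Rouch\'e's theorem, $\zeta=F(z)$ for some $z$ with $|z-\zeta|\le N^{-0.06}|\zeta|$. Then $u_{j+1}(\zeta)=u_j(z)$. Apply \eqref{E:H} to $u_j$ in the disc of radius $|\zeta|/\log\phi_*(\zeta)$ about $\zeta$. With \eqref{E:uj} and \eqref{E:R2}, this gives $|u_j(z)-u_j(\zeta)|\lessapprox N^{-0.03}\phi_*(\zeta)$, which proves \eqref{E:past}. \qed

\section{Proof of Theorem~\ref{T:3}}\label{S:proof}

Conditions (A$_{j_0}$) and (B$_{j_0}$) are trivial. Suppose that Lemma~\ref{L:key} has been applied up to the index $j$. Fix $z$ and put $X=\phi_*(z)$. We use \eqref{E:add} for the indices with $N_i^{0.99}<X$, and \eqref{E:past} for the others. By \eqref{E:count},
$$
\sum_{i=j_0+1}^{j+1}|u_i(z)-u_{i-1}(z)|\le X^{0.97+5\delta}+X^{0.975+5\delta}\le X^{0.98},
$$
provided that $j_0$ is large. This is (B$_{j+1}$), so the induction continues.

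By \eqref{E:past} and \eqref{E:count}, the functions $u_j$ converge locally uniformly to a function $u_\infty$. From (B$_j$), \eqref{E:om} and Lemma~\ref{L:tree}(a) we get
$$
|u_\infty-u|\le\phi^{1-\delta+o(1)} .
$$
The functions $p_j\circ\omega_j$ are holomorphic in discs that exhaust $\C$, and $\log^+|p_j\circ\omega_j|$ differs from $u_j$ by at most an absolute constant. So a subsequence converges to an entire function $f$ for which $\log^+|f|-u_\infty$ is bounded. This gives the required estimate with $c=\delta/2$.

It remains to locate the singular values of $f$. The maps $\omega_j/\omega_j'(0)$ are normalized univalent functions in discs that exhaust $\C$, so they tend to the identity. Hence the entire functions $q_j(z)=p_j(\omega_j'(0)z)$ tend to $f$ along our subsequence.

Let $\Delta$ be a disc in $\C\setminus\{\pm1\}$, and let $f(z_0)\in\Delta$. For large $j$ there is a branch of $q_j^{-1}$ in $\Delta$ that sends $q_j(z_0)$ to $z_0$. These branches are univalent, and they omit $0$ because $q_j(0)=1$. By Koebe's theorem they are locally bounded. A limit of them is a branch of $f^{-1}$ in $\Delta$ that sends $f(z_0)$ to $z_0$. So every component of $f^{-1}(\Delta)$ is mapped bijectively onto $\Delta$, and $\Delta$ contains no singular value of $f$. \qed

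\end{document}
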